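\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\fix}{fix}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ZFC}{\textup{\textsf{ZFC}}}
\newcommand{\CH}{\textup{\textsf{CH}}}

\begin{document}

\title[Maximal cofinitary groups and finite products]{Maximal cofinitary groups and\\ products with finite groups}
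\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce a forcing which enlarges a cofinitary group by permutations satisfying a prescribed relation. With it we show that if $\mathfrak p=\mathfrak c$, in particular under the Continuum Hypothesis, then for every non-trivial finite group $F$ there is a maximal cofinitary group $G$ such that $G\times F$, acting on $\omega\times F$, is not maximal. This gives a consistent negative answer to a question of Schembecker, and shows that his product theorem cannot be extended in \ZFC{} to all maximal cofinitary groups. We also observe that $S_\infty$ has no cofinitary representation, which answers his other question.
\end{abstract}

\maketitle

\section{Introduction}

A group of permutations of a countably infinite set is \emph{cofinitary} if the identity is its only element with infinitely many fixed points. If it is maximal under inclusion among such groups, it is called a \emph{maximal cofinitary group}, or \emph{MCG}. We write $S_\infty$ for the symmetric group on $\omega$. A \emph{cofinitary representation} of an abstract group is an isomorphism onto a cofinitary subgroup of $S_\infty$.

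\medskip

Truss \cite{Truss} and Adeleke \cite{Adeleke} proved that no MCG is countable. Zhang \cite{Zhang} found a forcing which adds a new free generator to a cofinitary group, and this forcing underlies much of what is known about the sizes of MCGs (see, e.g., \cite{BSZ}). Their algebraic structure is less well understood. Kastermans \cite{Kastermans} showed that an MCG has finitely many orbits and that, consistently, it can be locally finite. Horowitz and Shelah \cite{HS} constructed a Borel MCG, and Mejak and Schrittesser \cite{MS} a free one with a closed set of generators.

To obtain definable MCGs which are not free products, Schembecker \cite{Sch} used the following operation.

\begin{definition}
Let $G\leq S_\infty$ and let $F$ be a finite group. The \emph{product action} of $G\times F$ on $\omega\times F$ is given by $(g,\varphi)(n,\psi)=(g(n),\varphi\psi)$.
\end{definition}

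The product action is cofinitary whenever $G$ is. Schembecker proved that it is an MCG under a hypothesis stronger than maximality of $G$, namely that every permutation of $\omega$ agrees infinitely often with an element of $G$. He asked whether this hypothesis is needed.

\begin{question}[{\cite[Question 10]{Sch}}]\label{q.main}
If $G$ is an MCG and $F$ is a finite group, must the product action of $G\times F$ be an MCG?
\end{question}

Our main theorem says that, consistently, the answer is negative for every $F$ except the trivial group.

\begin{theorem}\label{t.main}
Assume $\mathfrak p=\mathfrak c$. For every non-trivial finite group $F$ there is a free MCG $G$ such that $G\times F$, in its product action, is a proper subgroup of a cofinitary group.
\end{theorem}

By Bell's theorem \cite{Bell}, $\mathfrak p=\mathfrak c$ is equivalent to Martin's Axiom for $\sigma$-centered forcing, and we use it only in this form. It follows from \CH.

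\begin{remark}
Theorem~\ref{t.main} rules out a positive answer to Question~\ref{q.main} in \ZFC, for each single non-trivial $F$. We do not know whether a counterexample can be constructed in \ZFC{} alone.
\end{remark}

Schembecker also asked whether $S_\infty$, as an abstract group, can have a cofinitary representation \cite[Question 9]{Sch}. It cannot. The short argument is given in Proposition~\ref{p.sym}.

\medskip

We briefly describe the proof of Theorem~\ref{t.main}. As is pointed out in \cite{Sch}, a permutation of $\omega\times F$ which can be added to $G\times F$ has to satisfy non-trivial relations over that group. So a counterexample cannot be built by adjoining free generators only. Our construction has two ingredients.
\begin{enumerate}
\item A forcing which adds sixteen permutations of $\omega$ whose lifts to $\omega\times F$ satisfy a relation involving a given permutation $\gamma$ of $\omega\times F$, and which keeps the resulting group cofinitary.
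\item A way of using this relation against a permutation $f$ of $\omega$ which coincides with a part of $\gamma$. When $\gamma$ is replaced by $f$, the relation holds at infinitely many points but not at all points.
\end{enumerate}
The forcing descends from that of Zhang. Its order relation, which freezes the fixed points of finitely many cyclically reduced words, and the method of following the path of a would-be new fixed point, are as in Fischer, Friedman, Schrittesser and T\"ornquist \cite[Section 2]{FFST}, where free generators are added. Our notion of a reduced word is modelled on Dehn's algorithm from small cancellation theory \cite[Chapter V]{LS}, but no theorem of that theory is needed.

\subsection*{Structure of the paper}
In Section~\ref{s.forcing} we define the forcing and prove its basic properties. Section~\ref{s.defeat} shows how it excludes a given permutation. Theorem~\ref{t.main} is proved in Section~\ref{s.recursion}, which also contains two results of \ZFC. Open problems are collected in Section~\ref{s.questions}.

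\section{Adding permutations which satisfy a relation}\label{s.forcing}

\begin{notation}
Fix a finite group $F\neq\{1\}$ and let $\Omega=\omega\times F$. We say that $z=(n,\psi)$ lies \emph{over} $n$ and \emph{on sheet} $\psi$, and we write $[z]=n$. We regard $F$ as a group of permutations of $\Omega$, with $\varphi(n,\psi)=(n,\varphi\psi)$. A partial injection $s$ of $\omega$ lifts to the partial injection $\hat s(n,\psi)=(s(n),\psi)$ of $\Omega$, which commutes with $F$. For $G\leq S_\infty$ let
\[
\Pi(G)=\{\hat g\varphi : g\in G,\ \varphi\in F\}.
\]
This is $G\times F$ in its product action.
\end{notation}

We shall build $G$ together with a cofinitary group $\Gamma\supsetneq\Pi(G)$, through approximations of the following kind.

\begin{definition}
A pair $(G,\Gamma)$ is \emph{good} if $G\leq S_\infty$, $\Gamma$ is a cofinitary group of permutations of $\Omega$, $\Pi(G)\subsetneq\Gamma$, and every $\gamma\in\Gamma\setminus\Pi(G)$ satisfies:
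\begin{enumerate}
\item[(M)] $F\cap\gamma F\gamma^{-1}=\{1\}$;
\item[(S)] for all $\varphi,\psi\in F$, $\gamma$ sends infinitely many points of sheet $\varphi$ to sheet $\psi$.
\end{enumerate}
\end{definition}

An element of $\Pi(S_\infty)$ maps each sheet onto a sheet, so it fails (S). Hence an element of $\Gamma\setminus\Pi(G)$ can never be absorbed into $\Pi(G')$ for a larger group $G'$. In particular, the union of a chain of good pairs is good.

For the rest of this section fix a good pair $(G,\Gamma)$ and some $\gamma\in\Gamma\setminus\Pi(G)$. Our aim is to add $g_0,\dots,g_{15}\in S_\infty$ such that
\begin{equation}\label{e.rel}
\gamma\hat g_{15}\,\gamma\hat g_{14}\cdots\gamma\hat g_0=1
\end{equation}
and such that the enlarged pair is again good. Indices of these permutations are read modulo $16$.

\subsection{Diagrams and words}

A \emph{diagram} is a tuple $s=(s_0,\dots,s_{15})$ of finite partial injections of $\omega$. A pair $(n,m)\in s_i$ is an \emph{edge} of colour $i$, which \emph{starts} at $n$ and \emph{ends} at $m$. Both $n$ and $m$ are called \emph{endpoints} of $s$. Above this edge lie $|F|$ \emph{arrows}, the triples $(i,z,\hat s_i(z))$ with $[z]=n$.

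An arrow $(i+1,u,u')$ is the \emph{successor} of an arrow $(i,z,z')$ if $u=\gamma z'$. An arrow has at most one successor and at most one predecessor, so the arrows of $s$ fall into disjoint \emph{cycles} and maximal \emph{chains}. The length of a cycle or chain is its number of arrows.

\begin{definition}
A diagram is \emph{tame} if all its cycles have length $16$ and all its chains have length at most $4$. It is \emph{closed} if it is tame and all its chains have length $1$.
\end{definition}

A \emph{word} of length $l\geq0$ is an expression
\begin{equation}\label{e.word}
w=\delta_ly_l\,\delta_{l-1}\cdots\delta_1y_1\,\delta_0 ,
\end{equation}
where each \emph{letter} $y_j$ is one of the symbols $x_i^{\pm1}$, $i<16$, and the \emph{coefficients} $\delta_j$ belong to $\Gamma$. Substituting $\hat s_i$ for $x_i$ gives a partial injection $w[s]$ of $\Omega$. For a tuple $\bar g$ of permutations, $w[\bar g]$ is defined in the same way. Evaluating $w[s]$ at a point, from right to left, produces the \emph{path} of that point. The path alternately applies a coefficient and traverses an edge, forwards for $x_i$ and backwards for $x_i^{-1}$.

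\begin{definition}
A \emph{cancellation} is a subword $y^{-1}\varphi y$, where $y$ is a letter and $\varphi\in F$. A \emph{run of length $r$} is a subword
\[
x_{i+r-1}\,(\varphi_{r-1}\gamma\varphi_{r-2}^{-1})\,x_{i+r-2}\cdots x_{i+1}\,(\varphi_1\gamma\varphi_0^{-1})\,x_i
\qquad(\varphi_0,\dots,\varphi_{r-1}\in F),
\]
or the formal inverse of such an expression. A word is \emph{reduced} if it contains no cancellation and no run of length $9$. The word \eqref{e.word} is \emph{cyclically reduced} if $l\geq1$, $\delta_0=1$, and all powers $w^n$, $n\geq1$, are reduced.
\end{definition}

The inverse of a reduced word is reduced.

\begin{lemma}\label{l.normal}
Suppose $\bar g$ satisfies \eqref{e.rel}, and let $\Gamma'=\la\Gamma,\hat g_0,\dots,\hat g_{15}\ra$.
\begin{enumerate}[\upshape(a)]
\item If $w$ is not reduced, then $w[\bar g]=w'[\bar g]$ for some shorter word $w'$.
\item Each element of $\Gamma'$ is conjugate to an element of $\Gamma$, or to $w[\bar g]$ for a cyclically reduced $w$.
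\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each $\hat g_i$ commutes with $F$, so a cancellation $y^{-1}\varphi y$ can be replaced by $\varphi$. For the same reason, the displayed run with $r=9$ has the value $\varphi_8\,\hat g_{i+8}\gamma\cdots\gamma\hat g_i\,\varphi_0^{-1}$. By a cyclic conjugate of \eqref{e.rel}, this is the value of a word of length $7$. Inverse runs are treated by inverting.

(b) Take a word $w$ of least length $l$ whose value is conjugate to the given element, and suppose $l\geq1$. Conjugating, we may assume $\delta_0=1$. The letters of a cancellation are distinct, and so are those of a run of length $9$. Hence if one of these occurs in a power of $w$, it has at most $l$ letters and occurs in a cyclic shift of $w$. By (a), this contradicts the choice of $w$.
\end{proof}

\subsection{Spurs and ears}

Call a finite set $\Delta\subseteq\Gamma$ \emph{admissible} if $1,\gamma\in\Delta$ and $\Delta=\Delta^{-1}=F\Delta F$. Every finite subset of $\Gamma$ lies in an admissible set. Fix an admissible $\Delta$.

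Join $n$ and $m$ if some element of $\Delta$ sends a point over $n$ to a point over $m$. This is a locally finite graph on $\omega$, and \emph{distance} refers to this graph. Since $\Delta=F\Delta F$, the distance from $n$ to $m$ is at most $3$ exactly when some element of $\Delta^3$ sends a point over $n$ to a point over $m$.

\begin{definition}
Let $A\subseteq\omega$ be finite. A number $n$ is \emph{fresh for} $A$ if its distance from each element of $A$ exceeds $3$, and no element of $\Delta^3\setminus\{1\}$ fixes a point over $n$.
\end{definition}

As $\Gamma$ is cofinitary, all but finitely many numbers are fresh for $A$.

\begin{lemma}\label{l.fresh}
Let $[z]$ be fresh (for some set), $\delta\in\Delta$, and $\varphi,\psi\in F$.
\begin{enumerate}[\upshape(F1)]
\item If $\delta$ sends a point over $[z]$ to a point over $[z]$, then $\delta\in F$. In particular, $[\gamma z]\neq[z]$.
\item If $\delta\psi z=\varphi\gamma z$, then $\delta=\varphi\gamma\psi^{-1}$.
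\item If $\varphi\neq1$, then $[\gamma\varphi z]\neq[\gamma z]$ and $[\gamma^{-1}\varphi\gamma z]\neq[z]$.
\end{enumerate}
The same holds with $\gamma^{-1}$ in place of $\gamma$.
\end{lemma}

\begin{proof}
In (F1) an element of $F\delta F$ fixes $z$, and in (F2) the element $\gamma^{-1}\varphi^{-1}\delta\psi$ of $\Delta^2$ does. By freshness, these elements are the identity. If (F3) fails, then $\gamma\psi z=\chi\gamma z$ for some $\psi,\chi\in F$ which are not both $1$. By (F2), $\gamma\psi\gamma^{-1}=\chi$, contrary to (M).
\end{proof}

We use two operations to extend a diagram $s$.

\medskip\noindent
\emph{Spurs.} A \emph{vacancy} of $s$ is a triple $(i,n,+)$ with $n\notin\dom(s_i)$, or a triple $(i,n,-)$ with $n\notin\ran(s_i)$. Choose $m$ fresh for the set consisting of $n$ and the endpoints of $s$. Add $(n,m)$ to $s_i$ in the first case, and $(m,n)$ in the second. The new edge is an \emph{outward}, respectively \emph{inward}, \emph{spur} with \emph{base} $n$ and \emph{tip} $m$. Arrows above an outward spur have no successor, and arrows above an inward spur have no predecessor.

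\medskip\noindent
\emph{Ears.} Take a chain of length $\ell\leq6$. Say that its first arrow has colour $i$ and starts at the point $v$, and that its last arrow ends at the point $u$. Put
\[
r=16-\ell\geq10,\qquad z_0=u,\qquad z_r=\gamma^{-1}v .
\]
Choose points $z_1,\dots,z_{r-1}$, called \emph{joints}, such that:
\begin{enumerate}[(E1)]
\item for $0<j<r$, both $[z_j]$ and $[\gamma z_j]$ are fresh for the set consisting of the endpoints of $s$, the numbers $[\gamma z_0]$ and $[z_r]$, and the numbers $[z_{j'}]$ and $[\gamma z_{j'}]$ for $0<j'<r$, $j'\neq j$;
\item for $0<j\leq r$, the points $\gamma z_{j-1}$ and $z_j$ are on the same sheet.
\end{enumerate}
For $0<j\leq r$, add an edge $e_j$ of colour $i+\ell-1+j$ from $[\gamma z_{j-1}]$ to $[z_j]$. These edges form an \emph{ear}. The result is a diagram: $e_1$ and $e_r$ fill vacancies because the chain is maximal, and their other endpoints, like those of the remaining $e_j$, are new.

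The joints can be chosen one at a time, in increasing or in decreasing order. At each step (E1) excludes finitely many points. Condition (E2) prescribes the sheet of $z_j$ if we go up, and that of $\gamma z_j$ if we go down. Only at the last step does it prescribe both, and there (S) provides infinitely many candidates.

By (E2), above $e_j$ there is an arrow from $\gamma z_{j-1}$ to $z_j$. These \emph{main} arrows complete the given chain to a cycle of length $16$. By (E1) and (F3),
\begin{equation}\label{e.other}
\parbox{0.82\textwidth}{any other arrow above $e_j$ has no successor if $j<r$, and no predecessor if $j>1$.}
\end{equation}
So adding an ear creates no further cycle, and any other chain grows by at most one arrow at each end.

\medskip

Let $t$ be a diagram containing the spur or ear. The tip $m$ is \emph{undisturbed} in $t$ if $m$ belongs to only one edge and no other endpoint of $t$ is within distance $1$ of $m$. The joint $z_j$ is \emph{undisturbed} if $[z_j]$ and $[\gamma z_j]$ each belong to only one edge and no other endpoint is within distance $1$ of either of them. Tips and joints are undisturbed when they are added.

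\begin{lemma}\label{l.path}
Suppose a path of a reduced word with coefficients in $\Delta$ traverses an edge $e$ of $t$, applies a coefficient $\delta$, and then traverses an edge $e'$.
\begin{enumerate}[\upshape(a)]
\item The path neither leaves $e$ nor enters $e'$ at an undisturbed tip.
\item If it leaves $e$ or enters $e'$ at $[z_j]$ or $[\gamma z_j]$, for an undisturbed joint $z_j$, then it traverses either $e_j,e_{j+1}$ forwards or $e_{j+1},e_j$ backwards.
\end{enumerate}
A path which traverses $k$ consecutive edges of an ear in this way reads a run of length $k$.
\end{lemma}

\begin{proof}
The path leaves $e$ and enters $e'$ at endpoints which are at distance at most $1$. Suppose these are the same fresh number, belonging to only one edge. Then $\delta\in F$ by (F1), and $e'$ is $e$ traversed in the opposite direction. This is a cancellation. Both (a) and (b) follow.

For the last claim we may invert the word, so assume the path runs forwards. Suppose it arrives along $e_j$ at the point $\varphi_{j-1}z_j$, and $\delta$ takes this point to $\varphi_j\gamma z_j$. By (F2), $\delta=\varphi_j\gamma\varphi_{j-1}^{-1}$. The edge $e_{j+1}$ then takes the path to $\varphi_jz_{j+1}$. So the coefficients have the form required of a run.
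\end{proof}

\begin{definition}
A diagram $t\supseteq s$ is a \emph{harmless} extension of $s$ if $\fix(w[t])=\fix(w[s])$ for every cyclically reduced word $w$ with coefficients in $\Delta$.
\end{definition}

This relation is transitive.

\begin{lemma}\label{l.harmless}
Adding a spur or an ear is harmless.
\end{lemma}

\begin{proof}
The path of a new fixed point of $w$ uses a new edge. Repeating it, we obtain a path of a power $w^n$ which traverses this edge with at least ten letters before and after. For a spur this contradicts Lemma~\ref{l.path}(a). For an ear, Lemma~\ref{l.path}(b) forces the path through all of $e_1,\dots,e_r$, in one direction or the other. Since $r\geq10$, the reduced word $w^n$ then contains a run of length $9$, a contradiction.
\end{proof}

\subsection{The Closing Lemma}

Completing one chain may lengthen others, which must then be completed in turn. We prevent this from going on indefinitely by first moving the ends of all chains to fresh numbers.

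\begin{lemma}\label{l.closing}
Every tame diagram $s$ has a closed harmless extension $t$. Moreover, $t$ can be made to fill any given vacancy of $s$.
\end{lemma}

\begin{proof}
A chain whose last arrow has colour $i$ and ends at $u$ determines the vacancy $(i+1,[\gamma u],+)$. A chain whose first arrow has colour $i$ and starts at $v$ determines the vacancy $(i-1,[\gamma^{-1}v],-)$. Let $V$ be the finite set of all these vacancies, together with the given one.

\smallskip
\emph{First round.} Fill each vacancy in $V$ by a spur, choosing each tip fresh for all endpoints present and all bases. No new cycle appears, and each chain of $s$ gains exactly one arrow at each end. A chain containing no arrow of $s$ has length $1$, or else consists of an arrow above an inward spur followed by an arrow above an outward spur.

Call a chain \emph{long} if its length is at least $2$. We have shown that every long chain has length at most $6$, starts at a point $v$ over the tip of an inward spur, and ends at a point $u$ over the tip of an outward spur. Call $[\gamma^{-1}v]$ and $[\gamma u]$ its \emph{anchors}. Each anchor is at distance exactly $1$ from its tip. Anchors belonging to the same tip are distinct by (F3), and different tips are at distance greater than $3$. So all anchors are distinct, and none of them is yet an endpoint.

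\smallskip
\emph{Second round.} Add an ear to each long chain in turn, choosing each joint fresh for all endpoints present and all anchors. At every moment of this round, all joints are undisturbed, and for every tip $m$ from the first round:
\begin{equation}\label{e.near}
\parbox{0.82\textwidth}{the endpoints within distance $2$ of $m$ are $m$ and some of its anchors. Each of them belongs to just one edge. At an anchor, this edge starts there if the spur is outward, and ends there if the spur is inward.}
\end{equation}

We claim that an arrow above an ear which is not a main arrow has neither a successor nor a predecessor. By \eqref{e.other}, we need only consider predecessors above $e_1$ and successors above $e_r$. Such an arrow above $e_1$ starts at $\varphi\gamma u$, where $\varphi\neq1$ and $u$ lies over the tip $m$ of an outward spur. A predecessor would end at $\gamma^{-1}\varphi\gamma u$. This point lies over a number within distance $2$ of $m$, so by \eqref{e.near} it would lie over $m$. This contradicts (F3). The case of $e_r$ is the same, with $\gamma^{-1}$ in place of $\gamma$.

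Thus each ear turns its own chain into a cycle of length $16$, leaves all other chains as they were, and creates only chains of length $1$. The resulting diagram $t$ is closed, and it is a harmless extension of $s$ by Lemma~\ref{l.harmless}.
\end{proof}

The freedom left in this construction lets us preserve (S).

\begin{lemma}\label{l.steer}
Let $s$ be closed. Let $w$ be a reduced word as in \eqref{e.word}, with coefficients in $\Delta$, $l\geq1$ and $\delta_l\notin\Pi(G)$. Given $\varphi,\psi\in F$ and $N\in\omega$, there are a closed harmless extension $t$ of $s$ and some $n\geq N$ such that $w[t](n,\varphi)$ is defined and lies on sheet $\psi$.
\end{lemma}

\begin{proof}
Choose $z=(n,\varphi)$, $n\geq N$, such that $[\delta_0z]$ is not an endpoint of $s$. Say that a closed diagram is \emph{at stage $j$} if the path of $z$ is defined up to and including $\delta_{j-1}$, but $y_j$ is undefined at the point so reached. Then $s$ is at stage $1$. It suffices to show that a diagram at stage $j\leq l$ has a closed harmless extension which is at a later stage or is as required.

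Carry out the construction of Lemma~\ref{l.closing}, including in $V$ the vacancy at which the path has stopped. The letter $y_j$ now takes the path along a spur to its tip $m$, on a sheet $\chi$ which does not depend on $m$. If $j=l$, apply (S) to $\delta_l$ and choose $m$ so that $\delta_l(m,\chi)$ is on sheet $\psi$. This finishes the proof in that case.

Suppose $j<l$. The coefficient $\delta_j$ moves the path to a point over a number within distance $1$ of $m$. The letter $y_{j+1}$ cannot take it back along the spur, since by (F1) this would be a cancellation. By \eqref{e.near}, either $y_{j+1}$ is still undefined at the end of the construction, and we are at stage $j+1$, or $y_{j+1}$ takes the path into an ear at one of its ends. Which alternative holds, and which ear is entered, is known after the first round.

In the second alternative, choose the joints of this ear in order, beginning at the end where the path enters, and follow the path as the choices are made. By Lemma~\ref{l.path}, at each joint the word ends, or the path continues along the ear, or the next letter is undefined at the end of the construction. In the last case we are at a later stage.

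Since $w$ has no run of length $9$, the path traverses at most $8$ edges of the ear. The ear has at least $9$ joints, so the path does not reach the joint which is chosen last. Suppose it is $y_l$ which takes the path to the joint $z_k$. The path then arrives on a sheet $\chi$ known beforehand, over the number $m'=[z_k]$ if it runs forwards and $m'=[\gamma z_k]$ if it runs backwards. At this step (E2) does not restrict $m'$; it only determines which point over $m'$ is $z_k$, respectively $\gamma z_k$. By (S) we may therefore choose $m'$ so that $\delta_l(m',\chi)$ is on sheet $\psi$.
\end{proof}

\subsection{The forcing}

A condition in $\QQ=\QQ_{G,\Gamma,\gamma}$ is a pair $(s,W)$, where $s$ is a closed diagram and $W$ is a finite set of cyclically reduced words. We let $(t,W')\leq(s,W)$ if
\[
t\supseteq s,\qquad W'\supseteq W,\qquad\text{and}\qquad \fix(w[t])=\fix(w[s])\ \text{ for all }w\in W .
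\]
Finitely many conditions with the same diagram have a common extension, so $\QQ$ is $\sigma$-centered. If $\Delta$ is admissible and contains the coefficients of the words in $W$, then $(t,W)\leq(s,W)$ for every closed harmless extension $t$ of $s$.

Consider the sets of conditions $(s,W)$ defined by the following requirements.
\begin{enumerate}[(D1)]
\item $w\in W$, for a given cyclically reduced word $w$.
\item $n\in\dom(s_i)\cap\ran(s_i)$, for given $n$ and $i$.
\item $w[s]$ sends some $(n,\varphi)$ with $n\geq N$ to sheet $\psi$, for given $\varphi,\psi,N$ and a given reduced word $w$ with $l\geq1$ and $\delta_l\notin\Pi(G)$.
\end{enumerate}
These sets are dense. This is clear for (D1), and follows from Lemma~\ref{l.closing} for (D2) and from Lemma~\ref{l.steer} for (D3). There are at most $|\Gamma|+\aleph_0$ of them.

\begin{prop}\label{p.forcing}
Let $H\subseteq\QQ$ be a filter meeting all these sets. Put
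\[
g_i=\bigcup\{s_i:(s,W)\in H\},\quad G'=\la G,g_0,\dots,g_{15}\ra,\quad \Gamma'=\la\Gamma,\hat g_0,\dots,\hat g_{15}\ra .
\]
Then:
\begin{enumerate}[\upshape(I)]
\item the $g_i$ are permutations of $\omega$ satisfying \eqref{e.rel};
\item $w[\bar g]$ has finitely many fixed points for every cyclically reduced $w$;
\item $G'$ is the free product of $G$ and the free group on $g_0,\dots,g_{15}$;
\item $(G',\Gamma')$ is a good pair.
\end{enumerate}
\end{prop}

\begin{proof}
(I) The $g_i$ are permutations by (D2). Given $z\in\Omega$, the arrow $(0,z,\hat g_0z)$ and its successor both occur in the diagram of some condition in $H$. That diagram is closed, so the arrow lies on a cycle of length $16$. This says that the left side of \eqref{e.rel} fixes $z$.

(II) Take $(s,W)\in H$ with $w\in W$. A fixed point of $w[\bar g]$ is a fixed point of $w[t]$ for some $(t,W')\in H$ below $(s,W)$. Hence it lies in the finite set $\fix(w[s])$.

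(III) An element of the abstract free product which is not conjugate into $G$ is conjugate to a word of positive length, with coefficients $\hat g$ for $g\in G$, in whose powers no $y^{-1}1y$ occurs. Such a word is cyclically reduced in our sense, because $\hat g\in F$ only for $g=1$, and $\hat g\notin F\gamma^{\pm1}F$. By (II), its value is not the identity.

(IV) The group $\Gamma'$ is cofinitary by (II) and Lemma~\ref{l.normal}(b). It contains $\Pi(G')$, and $\gamma\notin\Pi(G')$.

Let $\eta\in\Gamma'\setminus\Pi(G')$. Elements of $\Pi(G')$ normalize $F$ and permute the sheets, so (M) and (S) depend only on the double coset $\Pi(G')\eta\Pi(G')$. We may thus assume that $\eta=w[\bar g]$, where $w$ is as in \eqref{e.word} and has least length among all words with value in this double coset. If $l=0$, then $\eta\in\Gamma\setminus\Pi(G)$ and there is nothing to prove. Let $l\geq1$. By Lemma~\ref{l.normal}(a), $w$ is reduced. Also $\delta_0,\delta_l\notin\Pi(G)$, as otherwise we could remove $y_1\delta_0$ or $\delta_ly_l$. So (D3) gives (S) for $\eta$.

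For (M), suppose that $\eta\varphi\eta^{-1}=\psi$ with $\varphi,\psi\in F\setminus\{1\}$. Put $\varepsilon_0=\delta_0\varphi\delta_0^{-1}$ and $\varepsilon_1=\delta_l^{-1}\psi^{-1}\delta_l$. By (M) for $(G,\Gamma)$, neither is in $F$. The word
\[
\varepsilon_1\;y_l\delta_{l-1}\cdots\delta_1y_1\;\varepsilon_0\;y_1^{-1}\delta_1^{-1}\cdots\delta_{l-1}^{-1}y_l^{-1}
\]
has value $1$. Its powers contain no cancellation. Nor do they contain a run of length $9$: all letters of a run have the same exponent, so a run cannot pass $\varepsilon_0$ or $\varepsilon_1$. The word is therefore cyclically reduced, contradicting (II).
\end{proof}

\section{Excluding a permutation}\label{s.defeat}

We now show how to make a given permutation of $\omega$ unavailable as a new element of $G$. If it is unrelated to $\Gamma$, we let a new generator agree with it infinitely often. Otherwise we use the relation \eqref{e.rel}.

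\begin{lemma}\label{l.defeat}
Assume $\mathfrak p=\mathfrak c$. Let $(G,\Gamma)$ be good, $|\Gamma|<\mathfrak c$, and $f\in S_\infty\setminus G$. Then there is a good pair $(G',\Gamma')$ with $\Gamma\subseteq\Gamma'$ and $|\Gamma'|\leq|\Gamma|+\aleph_0$, such that $G'$ is a free product of $G$ with a free group and $\la G',f\ra$ is not cofinitary.
\end{lemma}

\begin{proof}
For $\delta\in\Gamma$ let $X_\delta=\{n:\delta(n,1)=(f(n),1)\}$. If $X_\delta$ is infinite for some $\delta\in\Pi(G)$, then $\delta=\hat g$ for some $g\in G$. In this case $g^{-1}f\neq1$ has infinitely many fixed points, and $(G,\Gamma)$ itself is as required.

Two cases remain. In each we specify $\gamma$, a condition in $\QQ=\QQ_{G,\Gamma,\gamma}$, and countably many further dense sets. Martin's Axiom for $\sigma$-centered forcing gives a filter which contains this condition and meets these sets and all those in (D1)--(D3). We then take $(G',\Gamma')$ from Proposition~\ref{p.forcing}. When extending a condition $(s,W)$, we work with an admissible $\Delta$ containing the coefficients of the words in $W$.

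\medskip\noindent
\emph{Case 1: every $X_\delta$ is finite.} Let $\gamma$ be any element of $\Gamma\setminus\Pi(G)$. Start with a condition whose diagram has a single edge $(0,m)\in s_0$, where $m\neq f(0)$. This ensures $g_0\neq f$.

For each $N$, we claim it is dense to have $s_0(n)=f(n)$ for some $n\geq N$. Apply the case hypothesis to the finitely many elements of $\Delta^3=F\Delta^3F$. It shows that for all large $n$, the distance from $n$ to $f(n)$ exceeds $3$. So for large $n$ we can add the outward spur of colour $0$ with base $n$ and tip $f(n)$. Its chains having length at most $2$, the new diagram is tame, and Lemma~\ref{l.closing} extends it harmlessly to a closed one. This proves the claim.

Hence $f^{-1}g_0\neq1$ has infinitely many fixed points.

\medskip\noindent
\emph{Case 2: $X=X_\gamma$ is infinite for some $\gamma\in\Gamma\setminus\Pi(G)$.} We use this $\gamma$, and consider
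\[
h=fg_{15}\,fg_{14}\cdots fg_0\in\la G',f\ra .
\]

\smallskip
\emph{The starting condition, which ensures $h\neq1$.} Choose a fresh $a\in X$, for any admissible set. By (F3), $(a,1)$ is the only point over $a$ which $\gamma$ sends to a point over $f(a)$. By (S), $\gamma$ moves some point $(b,1)$ off sheet $1$, and then $b\notin X$. For $i<16$, let $n_i=a$ if $i$ is even and $n_i=b$ if $i$ is odd. Choose $m\neq f(b)$ such that $\gamma$ sends no point over $b$ to a point over $m$. Define
\[
s_0=\{(m,n_0)\},\qquad s_i=\{(f(n_{i-1}),n_i)\}\quad(1\leq i\leq15).
\]

We check that $s$ is tame. No arrow of colour $15$ has a successor, so there are no cycles. Among five consecutive arrows of a chain there would be four whose colours are $i,i+1,i+2,i+3$ with $i$ even. The passage from colour $i$ to colour $i+1$ takes place over $a$, and so does the passage from $i+2$ to $i+3$. Hence all four arrows lie on sheet $1$. The passage from $i+1$ to $i+2$ then gives $\gamma(b,1)=(f(b),1)$, contrary to $b\notin X$.

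Let $t\supseteq s$ be closed, by Lemma~\ref{l.closing}, and start with the condition $(t,\emptyset)$. Then $h(m)=f(b)\neq m$.

\smallskip
\emph{The dense sets, which ensure that $h$ has infinitely many fixed points.} Let $(s,W)$ and $N$ be given. Choose $n_{15}\in X$ such that $f(n_{15})\geq N$ and $f(n_{15})$ is fresh for the endpoints of $s$. Add an outward spur of colour $0$ with base $f(n_{15})$ and some tip $n_0\in X$. Every arrow above this spur is a chain of length $1$, so the diagram is still closed.

Now add an ear to the arrow on sheet $1$. In the notation for ears,
\[
r=15,\qquad z_0=(n_0,1),\qquad z_{15}=\gamma^{-1}(f(n_{15}),1)=(n_{15},1).
\]
Choose the joints to be $z_j=(n_j,1)$ with $n_j\in X$, for $0<j<15$. This is possible because $X$ is infinite, and (E2) holds because all points involved are on sheet $1$. The edge $e_j$ has colour $j$ and goes from $f(n_{j-1})$ to $n_j$.

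By \eqref{e.other}, all chains of the new diagram have length at most $3$, so it is tame. Lemmas~\ref{l.harmless} and~\ref{l.closing} now give a condition below $(s,W)$ which contains all these edges. For a filter containing that condition, $h$ fixes $f(n_{15})$.

So for every $N$ it is dense to secure a fixed point of $h$ which is at least $N$. Thus $h\neq1$ has infinitely many fixed points.
\end{proof}

\section{The recursion and maximality}\label{s.recursion}

It remains to find a first good pair and to iterate Lemma~\ref{l.defeat}.

\begin{lemma}\label{l.start}
There is a good pair $(\{1\},\Gamma_0)$ with $\Gamma_0$ countable.
\end{lemma}

\begin{proof}
Let the free product $\Gamma_0=F*\Z$ act on itself by left multiplication. The action is free, hence cofinitary. By the normal form theorem for free products, $F\cap\gamma F\gamma^{-1}=\{1\}$ for every $\gamma\notin F$.

A choice of representatives $r_n$, $n\in\omega$, for the $F$-orbits identifies the underlying set with $\Omega$, via $(n,\varphi)\mapsto\varphi r_n$. To arrange (S), list all triples $(\gamma,\varphi,\psi)$ with $\gamma\notin F$ and $\varphi,\psi\in F$, each infinitely often. At the step for $(\gamma,\varphi,\psi)$, pick $z$ such that neither $Fz$ nor $F\gamma z$ has a representative yet. These two orbits are distinct, and we declare $\varphi^{-1}z$ and $\psi^{-1}\gamma z$ to be their representatives. Any orbits left over at the end receive arbitrary representatives.
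\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Enumerate $S_\infty$ as $\la f_\alpha:\alpha<\mathfrak c\ra$. We define an increasing sequence of good pairs $(G_\alpha,\Gamma_\alpha)$, $\alpha\leq\mathfrak c$, with $|\Gamma_\alpha|\leq|\alpha|+\aleph_0$. Begin with the pair from Lemma~\ref{l.start}, and take unions at limit stages. At stage $\alpha+1$, make no change if $f_\alpha\in G_\alpha$. Otherwise apply Lemma~\ref{l.defeat} to $f_\alpha$.

Let $G=G_{\mathfrak c}$ and $\Gamma=\Gamma_{\mathfrak c}$. Since the pair $(G,\Gamma)$ is good, $\Pi(G)$ is a proper subgroup of the cofinitary group $\Gamma$. In particular $G$ is cofinitary. It is free, since the chain is continuous, $G_0$ is trivial, and each $G_{\alpha+1}$ is a free product of $G_\alpha$ with a free group.

Finally, let $f\in S_\infty\setminus G$, say $f=f_\alpha$. Then $f\notin G_\alpha$, so $\la G_{\alpha+1},f\ra$ is not cofinitary, and neither is $\la G,f\ra$. Hence $G$ is an MCG.
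\end{proof}

The remaining two results are theorems of \ZFC. The first shows that a weak form of (M) holds in every counterexample to Question~\ref{q.main}: no additional element can normalize $F$.

\begin{prop}
Let $G$ be an MCG and let $\Gamma\supseteq\Pi(G)$ be cofinitary. Then the normalizer of $F$ in $\Gamma$ is $\Pi(G)$.
\end{prop}

\begin{proof}
An element $\eta$ of the normalizer permutes the $F$-orbits, and so induces some $\bar\eta\in S_\infty$. If $\bar\eta$ has infinitely many fixed points, then so does $\varphi\eta$ for some $\varphi\in F$, whence $\eta\in F$. Therefore $\eta\mapsto\bar\eta$ has kernel $F$, and its image is a cofinitary group containing $G$. By maximality the image is $G$, so the normalizer is $\Pi(G)$.
\end{proof}

The second answers \cite[Question 9]{Sch}. It rests on the familiar fact that a transitive abelian permutation group is regular.

\begin{prop}\label{p.sym}
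A group with an uncountable divisible abelian subgroup has no cofinitary representation. In particular, $S_\infty$ has none.
\end{prop}

\begin{proof}
Suppose $A\leq S_\infty$ is uncountable, divisible, abelian and cofinitary. As $A$ has no non-trivial finite quotient, it acts trivially on each finite orbit. So it has an infinite orbit $O$. The stabilizer of a point of $O$ fixes $O$ pointwise and is therefore trivial. Hence $|A|=|O|=\aleph_0$, a contradiction.

For the second claim, note that the group of all sequences of rationals acts faithfully on the countable set of pairs $(n,q)$, with $n\in\omega$ and $q$ rational, by $a\cdot(n,q)=(n,q+a(n))$.
\end{proof}

\section{Questions}\label{s.questions}

We close with some problems which our construction leaves open.
\begin{enumerate}
\item Does Theorem~\ref{t.main} hold in \ZFC? The hypothesis $\mathfrak p=\mathfrak c$ is used only to obtain the filters in Lemma~\ref{l.defeat}.
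\item Is there a Borel MCG $G$ such that $G\times F$ is not maximal for some finite $F$? By the product theorem of \cite{Sch}, some permutation of $\omega$ would have to be eventually different from every element of $G$.
\item Can a single MCG be a counterexample for all non-trivial finite groups at once? Can it be a counterexample for one such group but not for another?
\item Can $G\times F$, with $G$ an MCG, be a proper subgroup of finite index in a cofinitary group?
\end{enumerate}

\end{document}
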